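\documentclass[leqno]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\xto}[1]{\stackrel{#1}{\to}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fact}{Fact}

\title{The Julia--Carath\'eodory theorem for reproducing kernels:\\
Necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
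\maketitle

\begin{abstract}
Dahlin proved a Julia--Carath\'eodory theorem for maps $\phi$ between arbitrary sets, equipped with reproducing kernels $k$ and $t$, such that $k/(t\circ\phi)$ is positive. He makes four regularity assumptions on $t$. We determine exactly which zero-free kernels $t$ admit such a theorem, with no a priori regularity, and we find the optimal estimate for the Julia quotient. When the kernel functions of $t$ are bounded away from zero, we also determine when the stronger horocyclic conclusion holds. As applications, the theorem holds for all finite products of positive powers of normalized complete Pick kernels, and it holds for the Bergman kernel of a bounded symmetric domain if and only if the domain is a product of balls. We also compute the exact constant for multipliers of weighted Dirichlet and Besov spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

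We write $\D$ for the open unit disk and $\T$ for the unit circle. By the theorem of Julia and Carath\'eodory \cite{julia,cara}, an analytic selfmap of $\D$ has a unimodular boundary value and an angular derivative at $\zeta\in\T$ precisely when condition (i) below holds. Sarason \cite{sarason} gave the theorem a Hilbert space form.

\begin{theorem*}[Sarason]
Let $\phi:\D\to\D$ be analytic, let $\zeta\in\T$, and let $\Hi(q)$ be the space with reproducing kernel $q(z,w)=(1-\phi(z)\overline{\phi(w)})/(1-z\overline w)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $c=\liminf_{z\to\zeta}q(z,z)$ is finite.
\item $q_\zeta(z)=(1-\phi(z)\overline\lambda)/(1-z\overline\zeta)$ lies in $\Hi(q)$ for some $\lambda\in\T$.
\item Every function in $\Hi(q)$ has a nontangential limit at $\zeta$.
\end{enumerate}
In this case $c=\|q_\zeta\|^2$.
\end{theorem*}

The classical theorem has been carried over to the ball \cite{rudin}, to the polydisk \cite{abate,amy} and to convex domains of finite type \cite{af}. Sarason's form was extended to the Drury--Arveson kernel by Jury \cite{jury}, and to tangential approach regions in $\D$ by Duan, Li and Mashreghi \cite{dlm} and by Luo and Malman \cite{lm}. Our starting point is the version of Dahlin \cite{dahlin}, which needs no analytic structure. We begin with his framework.

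Let $k$ be a reproducing kernel on a set $X$, with space $\Hi(k)$ and kernel functions $k_x=k(\cdot,x)$. Let $\overline X$ be the closure of $\{k_x:x\in X\}$ in the topology of pointwise convergence. We write $k_\xi$ for the function represented by $\xi\in\overline X$, and $x_n\xto{k}\xi$ if $k_{x_n}\to k_\xi$ pointwise. The \emph{reproductive boundary} $\partial_kX$ consists of those $\xi$ with $k_\xi\notin\Hi(k)$. (Dahlin admits only limits of sequences. Proposition~\ref{prop:compare} accounts for the difference.) The approach regions are
\begin{align*}
\Gamma_k(M,\xi)&=\{x:k(x,x)\le M|k_\xi(x)|\},\\
E_k(M,\xi)&=\{x:k(x,x)\le M|k_\xi(x)|^2\}.
\end{align*}
A \emph{$\Gamma_k$-sequence} at $\xi$ is a sequence $x_n\xto{k}\xi$ contained in one set $\Gamma_k(M,\xi)$, and a \emph{$\Gamma_k$-limit} is a common limit along all such sequences. We use the same terms with $E_k$. Lower and upper limits as $x\xto{k}\xi$ are taken over all sequences $x_n\xto{k}\xi$.

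Let $t$ be a reproducing kernel without zeros on a set $Y$. A map $\phi:X\to Y$ is a \emph{composition factor}, written $\phi\in\Fact(k,t)$, if
\[
q(x,x')=\frac{k(x,x')}{t(\phi(x),\phi(x'))}
\]
is a reproducing kernel. We call $(k,\phi,\xi)$ an \emph{admissible triple} for $t$ if $\phi\in\Fact(k,t)$, $\xi\in\partial_kX$, and there is a $\Gamma_k$-sequence at $\xi$. For such a triple Sarason's conditions become the following, and from now on (i)--(iii) refer to these.
\begin{enumerate}[label=(\roman*)]
\item $c=\liminf_{x\xto{k}\xi}q(x,x)$ is finite.
\item $k_\xi=f\cdot(t_\lambda\circ\phi)$ for some $\lambda\in\partial_tY$ and $f\in\Hi(q)$.
\item Every function in $\Hi(q)$ has a $\Gamma_k$-limit at $\xi$.
\end{enumerate}

\begin{theorem*}[Dahlin]
Assume the following.
\begin{enumerate}[label=(\Alph*)]
\item For each $\lambda\in\partial_tY$ there is $a_\lambda$ with $|t_\lambda(y)|\le a_\lambda t(y,y)$ on $Y$.
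\item $|t|$ is bounded away from zero on $Y\times Y$.
\item If $\lambda\in\partial_tY$ and $|t_\lambda(y_n)|\to\infty$, then $y_n\xto{t}\lambda$.
\item If $t(y_n,y_n)\to\infty$, then a subsequence converges to a point of $\partial_tY$.
\end{enumerate}
Then (i)--(iii) are equivalent for every admissible triple. When they hold, $\phi$ has $E_k$-limit $\lambda$ at $\xi$, and $0<\|f\|^2\le c\le(Ma_\lambda)^2\|f\|^2$ whenever $\Gamma_k(M,\xi)$ contains a sequence converging to $\xi$.
\end{theorem*}

These assumptions exclude two basic kernels, although both are listed as examples in \cite{dahlin}. (All references to that paper are to its arXiv version.) The Szeg\H{o} kernel of the bidisk violates (C), since $t_{(1,0)}(r,\frac12)\to\infty$ as $r\to1$. The Drury--Arveson kernel on the ball of $\ell^2$ violates (D), since $t_{y_n}\to1$ for $y_n=(1-\frac1n)e_n$. On the other hand, the assumptions cannot simply be deleted. Without (C) the theorem is false even when $k$ is the Szeg\H{o} kernel of $\D$, see Example~\ref{ex:szego}.

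We shall find the exact conditions on $t$. For $\lambda\in\partial_tY$ put
\[
N_\lambda(y)=\frac{|t_\lambda(y)|}{t(y,y)},\qquad
P_\lambda(y)=\frac{|t_\lambda(y)|^2}{t(y,y)},\qquad
\kappa_t(\lambda)=\limsup_{y\xto{t}\lambda}N_\lambda(y),
\]
and define $\kappa_k(\xi)$ in the same way. The first obstruction is a particular kind of failure of (A).

\begin{definition}
A sequence $(w_n)$ in $Y$ is \emph{steep} at $\lambda\in\partial_tY$ if $0<N_\lambda(w_n)\to\infty$, $P_\lambda(w_n)\to\infty$, and the limits
\[
\theta_j=\lim_{n\to\infty}\frac{|t_\lambda(w_j)|}{N_\lambda(w_n)\,|t(w_j,w_n)|}
\]
exist in $[0,\infty)$ and either all vanish or converge to a number in $(0,\infty)$.
\end{definition}

The second obstruction involves two boundary points.

\begin{definition}
An \emph{approach} to $\lambda\in\partial_tY$ is a sequence $(y_n)$ with $t(y_n,y_n)\to\infty$ that has $\lambda$ as a cluster point in $\overline Y$. It is \emph{nontangential} if it lies in some $\Gamma_t(M,\lambda)$. Approaches $(y_n)$ to $\lambda$ and $(w_n)$ to $\mu$ are \emph{linked} if $t_\lambda$ and $t_\mu$ have no zeros on them, the finite limits
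\[
\sigma=\lim_{n\to\infty}\frac{t_\lambda(y_n)}{t_\mu(y_n)},\qquad
\tau=\lim_{n\to\infty}\frac{t_\mu(w_n)}{t_\lambda(w_n)}
\]
exist, and either $\sigma\tau\in(0,1)$, or $t_\lambda/t_\mu$ is constant on the union of the two sequences.
\end{definition}

Formally $\sigma\tau=t(\lambda,\lambda)t(\mu,\mu)/|t(\lambda,\mu)|^2$. A link between distinct points is thus a failure of the strict Cauchy--Schwarz inequality on the boundary. Our conditions are the following.
\begin{itemize}[leftmargin=3em]
\item[(S)] Each $t_y$, $y\in Y$, is bounded, and no boundary point has a steep sequence.
\item[(L)] Nontangential approaches to distinct boundary points are never linked.
\end{itemize}
In our applications a stronger form of (L) is available.
\begin{itemize}[leftmargin=3em]
\item[(L$^+$)] No $t_\lambda$, $\lambda\in\partial_tY$, has a zero, and a nontangential approach is never linked with an approach to a different point.
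\end{itemize}

\begin{theorem}\label{thm:main}
For any reproducing kernel $t$ without zeros, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $t$ satisfies (S) and (L).
\item For every admissible triple, (i)--(iii) are equivalent, and they imply that $\phi$ has a $\Gamma_k$-limit $\lambda\in\partial_tY$ at $\xi$.
\end{enumerate}
Suppose that (a) holds and that an admissible triple satisfies (i). Then along $\Gamma_k$-sequences $q_x$ converges weakly to a function $q_\xi$ with $k_\xi=q_\xi\cdot(t_\lambda\circ\phi)$. Moreover $\kappa_k(\xi)\le\kappa_t(\lambda)<\infty$ and
\begin{equation}\label{eq:sharp}
0<\|q_\xi\|^2\le c_\Gamma\le\frac{\kappa_t(\lambda)}{\kappa_k(\xi)}\,\|q_\xi\|^2,
\end{equation}
where $c_\Gamma\ge c$ is the lower limit of $q(x,x)$ over $\Gamma_k$-sequences.

If $t$ also satisfies (L$^+$), then $\phi(x_n)\xto{t}\lambda$ and $q_{x_n}\to q_\xi$ weakly for every sequence $x_n\xto{k}\xi$ with $q(x_n,x_n)$ bounded, and \eqref{eq:sharp} holds for $c$ as well.
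\end{theorem}

The ratio in \eqref{eq:sharp} lies between $1$ and $Ma_\lambda$, so it is at most the square root of Dahlin's constant. Example~\ref{ex:sharp} shows that every value permitted by \eqref{eq:sharp} occurs. Under (L$^+$), Sarason's identity $c=\|q_\xi\|^2$ holds whenever $\kappa_k(\xi)=\kappa_t(\lambda)$, for instance when $k=t$ and $\lambda=\xi$.

Horocyclic limits require more of $t$. Here we keep the following weak form of (B).
\begin{itemize}[leftmargin=3em]
\item[(B$'$)] Each $t_y$, $y\in Y$, is bounded away from zero.
\end{itemize}
Under (B$'$), condition (S) reduces to the first of the next two conditions.
\begin{itemize}[leftmargin=3em]
\item[(A$'$)] Each $t_y$, $y\in Y$, and each $N_\lambda$, $\lambda\in\partial_tY$, is bounded.
\item[(H)] If $\lambda\in\partial_tY$ and some $\Gamma_t(M,\lambda)$ contains a nontangential approach (to any boundary point), then $P_\lambda(w_n)\to\infty$ implies $w_n\xto{t}\lambda$.
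\end{itemize}

\begin{theorem}\label{thm:horo}
For a reproducing kernel $t$ satisfying (B$'$), the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $t$ satisfies (A$'$) and (H).
\item For every admissible triple, (i)--(iii) are equivalent, and $\phi$ has $E_k$-limit $\lambda$ at $\xi$ for every $\lambda$ as in (ii).
\end{enumerate}
These conditions imply (S) and (L$^+$).
\end{theorem}

Since (A)--(D) imply (A$'$), (B$'$) and (H), the two theorems contain Dahlin's. Theorem~\ref{thm:main} also covers both of the excluded kernels above, and indeed every finite product of positive powers of normalized complete Pick kernels. Its converse half has concrete consequences too: the equivalence of (i)--(iii) fails for the Bergman kernel of every irreducible bounded symmetric domain of rank at least two.

\S2 collects the tools, compares our conditions with (A)--(D), and gives examples. Both theorems are proved in \S3. \S4 treats products of complete Pick kernels, bounded symmetric domains, and weighted Dirichlet and Besov spaces. Two remaining questions are stated in \S5.

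\section{Preliminaries}

\subsection{Reproducing kernels}

We use the following facts from \cite{aronszajn}. Sums, products and pullbacks of reproducing kernels are reproducing kernels. A function $f$ lies in $\Hi(k)$ if and only if $Ck(x,x')-f(x)\overline{f(x')}\ge0$ for some $C>0$, where $\ge0$ means positive semidefinite. Consequently, for $\phi\in\Fact(k,t)$,
\begin{equation}\label{eq:product}
f\in\Hi(q),\ g\in\Hi(t)\quad\Longrightarrow\quad f\cdot(g\circ\phi)\in\Hi(k).
\end{equation}
A bounded sequence in $\Hi(k)$ converges weakly if and only if it converges pointwise. The kernel $1+\delta_{jn}$ on $\N=\{1,2,\dots\}$ has the space $\C+\ell^2$.

Our counterexamples rely on diagonal dominance.

\begin{lemma}\label{lem:dominance}
Let $h$ be a Hermitian function on $X\times X$ with positive diagonal, and put $\hat h(p,p')=|h(p,p')|\,(h(p,p)h(p',p'))^{-1/2}$. If $\sum_{p'\ne p}\hat h(p,p')\le s\le1$ for all $p$, then $h(p,p')-(1-s)h(p,p)\delta_{pp'}\ge0$.
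\end{lemma}
\begin{proof}
Rescale so that the diagonal is $1$, and apply $2|ab|\le|a|^2+|b|^2$ to the off-diagonal terms of the quadratic form.
\end{proof}

\subsection{Reproductive boundary}

Parts (a) and (b) of the next lemma are essentially Lemmas 1 and 2 of \cite{dahlin}.

\begin{lemma}\label{lem:growth}
Let $(x_n)$ be a sequence in $X$.
\begin{enumerate}[label=(\alph*)]
\item If $x_n\xto{k}\xi\in\partial_kX$, then $k(x_n,x_n)\to\infty$.
\item If $(k_{x_n})$ is pointwise bounded and $k(x_n,x_n)\to\infty$, then $|f(x_n)|^2=o(k(x_n,x_n))$ for all $f\in\Hi(k)$.
\item If $\xi\in\overline X$, $k(x_n,x_n)\le M|k_\xi(x_n)|$ and $k(x_n,x_n)\to\infty$, then $\xi\in\partial_kX$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), a norm bounded subsequence of $(k_{x_n})$ would converge weakly, which forces $k_\xi\in\Hi(k)$. In (b), the normalized kernel functions tend to zero pointwise, hence weakly. In (c), $|k_\xi(x_n)|^2/k(x_n,x_n)\to\infty$, which is impossible for a function in $\Hi(k)$.
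\end{proof}

By (a), $|k_\xi|\to\infty$ along every $\Gamma_k$-sequence. A tail of such a sequence is therefore an $E_k$-sequence.

We also need two topological remarks. If each $t_y$ is bounded, then $\overline Y$ is compact by Tychonoff's theorem. If $Y_0\subset Y$ is countable, then $\C^{Y_0}$ is metrizable. Hence each $t_\lambda$ is the limit on $Y_0$ of a sequence of kernel functions, and if $(y_n)$ clusters at $\lambda$, then a subsequence of $(t_{y_n})$ will do.

\begin{proposition}\label{prop:compare}
Under (B$'$), the conditions (S) and (A$'$) are equivalent. Conditions (A)--(D) imply (A$'$), (B$'$) and (H), even if they are assumed only for boundary points that are limits of sequences.
\end{proposition}
\begin{proof}
Clearly (A$'$) implies (S). Under (B$'$), the Cauchy--Schwarz inequality gives $\inf_wt(w,w)>0$. So if $N_\lambda(w_n)\to\infty$, then $P_\lambda(w_n)=N_\lambda(w_n)^2t(w_n,w_n)\to\infty$ and all $\theta_j$ vanish. Thus (S) implies (A$'$).

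Assume (A)--(D). Then (B$'$) is trivial. Every sequence in $Y$ has a convergent subsequence, by (D) or by weak compactness. Hence each $t_y$ is bounded. Let $\lambda\in\partial_tY$, let $P_\lambda(w_n)\to\infty$, and fix $y\in Y$. There is a limit $\lambda'$ of a sequence in $Y$ such that $t_{\lambda'}=t_\lambda$ on $\{y,w_1,w_2,\dots\}$. It is a boundary point, because $P_\lambda(w_n)\to\infty$. By (B) we have $|t_{\lambda'}(w_n)|\to\infty$, so (C) gives $t(y,w_n)\to t_\lambda(y)$. This proves (H). Furthermore, (A) at $\lambda'$ shows that $N_\lambda(w_n)$ is bounded. Since $N_\lambda\to\infty$ along a sequence would force $P_\lambda\to\infty$, we obtain (A$'$).
\end{proof}

\subsection{Examples}

\begin{example}[Regularity of $k$ does not suffice]\label{ex:szego}
Let $k(z,w)=(1-z\overline w)^{-1}$ on $\D$, and put
\[
h(z)=\varepsilon\bigl(e^{i\log\log(4/(1-z))}-e^{i\log\log4}\bigr).
\]
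This function is bounded, vanishes at $0$, has finite Dirichlet integral, and has no radial limit at $1$. For small $\varepsilon>0$ it lies in the unit ball of the Dirichlet space $\Hi(\log k)$. Then $t(z,w)=\exp(\log k(z,w)-h(z)\overline{h(w)})$ is a reproducing kernel. It satisfies (A), (B) and (D), since $h$ is bounded. The identity map lies in $\Fact(k,t)$, with $q(z,w)=\exp(h(z)\overline{h(w)})$. At $\xi=1$ condition (i) holds because $q$ is bounded, while (iii) fails because $h\in\Hi(q)$.
\end{example}

\begin{example}[Neither (A) nor (B) is necessary]
On $\D$ let
\[
t(z,w)=\frac{(1+z)^2(1+\overline w)^2}{1-z\overline w}.
\]
Each $t_w$ is bounded, (B$'$) fails, and $\partial_t\D=\T\setminus\{-1\}$. For a boundary point $\lambda$,
\[
N_\lambda(w)=\frac{|1+\lambda|^2(1-|w|^2)}{|1+w|^2|1-w\overline\lambda|},\qquad
P_\lambda(w)=\frac{|1+\lambda|^4(1-|w|^2)}{|1-w\overline\lambda|^2}.
\]
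So (A) fails. But $N_\lambda(w_n)\to\infty$ forces $w_n\to-1$, and then $P_\lambda(w_n)\to0$. Hence (S) holds. So does (L), since for $\mu\ne\lambda$ the function $t_\lambda/t_\mu$ is unbounded on every approach to $\lambda$.
\end{example}

\begin{example}[Sharpness of \eqref{eq:sharp}]\label{ex:sharp}
Let $t$ be the Szeg\H{o} kernel of $\D$, so that $\kappa_t(1)=2$. Fix $s\ge0$ and $|\vartheta|<\pi/2$. On $X=\N$ put
\[
\phi(n)=1-2^{-n}e^{i\vartheta}\cos\vartheta,\qquad q(j,n)=1+s\delta_{jn},\qquad k=q\cdot(t\circ\phi).
\]
Then $1,2,\dots$ is a $\Gamma_k$-sequence at the point $\xi$ with $k_\xi=t_1\circ\phi$, and $\kappa_k(\xi)=2\cos\vartheta/(1+s)$. We have $q_\xi=1$ and $\|q_\xi\|^2=\lim q_\xi(n)=1$. Thus
\[
\frac{c}{\|q_\xi\|^2}=\frac{c_\Gamma}{\|q_\xi\|^2}=1+s,\qquad
\frac{\kappa_t(1)}{\kappa_k(\xi)}=\frac{1+s}{\cos\vartheta}.
\]
These are all the pairs of values that \eqref{eq:sharp} allows.
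\end{example}

\section{Main theorem}

\subsection{Sufficiency}

In this subsection $t$ satisfies (S) and $(k,\phi,\xi)$ is admissible. The first lemma is Sarason's weak compactness argument, in the form used in \cite{dahlin}.

\begin{lemma}\label{lem:cluster}
Suppose that $x_n\xto{k}\xi$ and $q_{x_n}\to f$ weakly. Let $\lambda\in\overline Y$ be a cluster point of $(\phi(x_n))$. Then $k_\xi=f\cdot(t_\lambda\circ\phi)$ and $f\ne0$. Moreover $\lambda\in\partial_tY$, and $(\phi(x_n))$ is an approach to $\lambda$.
\end{lemma}
\begin{proof}
For fixed $x$, let $n\to\infty$ along a suitable subsequence in $k(x,x_n)=q(x,x_n)t(\phi(x),\phi(x_n))$. This gives the factorization. Since $k_\xi\notin\Hi(k)$, we have $f\neq0$, and $t_\lambda\notin\Hi(t)$ by \eqref{eq:product}. Finally, $q(x_n,x_n)$ is bounded while $k(x_n,x_n)\to\infty$, so $t(\phi(x_n),\phi(x_n))\to\infty$.
\end{proof}

\begin{lemma}\label{lem:bounded}
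Let $f$ and $\lambda$ be as in (ii), and let $(z_n)$ be a $\Gamma_k$-sequence at $\xi$. Then $q(z_n,z_n)\le C|f(z_n)|$ for some constant $C$. In particular $\|q_{z_n}\|\le C\|f\|$.
\end{lemma}
\begin{proof}
Put $w_n=\phi(z_n)$ and $N_n=N_\lambda(w_n)$. As in \cite{dahlin}, the inclusion $z_n\in\Gamma_k(M,\xi)$ gives
\begin{equation}\label{eq:basic}
q(z_n,z_n)\le MN_n|f(z_n)|.
\end{equation}
It suffices to show that $(N_n)$ is bounded. If it is not, pass to a subsequence with $N_n\to\infty$, $k(z_n,z_n)>0$ and $k_\xi(z_n)\ne0$. Write $q_{z_n}=\rho_nv_n$ with $\rho_n>0$ and $\|v_n\|=1$. Then \eqref{eq:basic} says that $\rho_n/N_n\le M|\la f,v_n\ra|$. Along a further subsequence,
\[
v_n\to g\text{ weakly},\qquad \rho_n/N_n\to\gamma\le M|\la f,g\ra|.
\]
We show that $(w_n)$ is steep at $\lambda$. First, $P_\lambda(w_n)=(N_n/\rho_n)^2k(z_n,z_n)\to\infty$. Next,
\[
k(z_j,z_n)=\rho_j\rho_n\la v_n,v_j\ra t(w_j,w_n),\qquad
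k_\xi(z_j)=\rho_j\la f,v_j\ra t_\lambda(w_j)\ne0,
\]
and the first quantity tends to the second as $n\to\infty$. Therefore
\[
\frac{|t_\lambda(w_j)|}{N_n|t(w_j,w_n)|}
=\frac{\rho_n}{N_n}\,\frac{|\la v_n,v_j\ra|}{|\la f,v_j\ra|}\,\frac{|k_\xi(z_j)|}{|k(z_j,z_n)|}
\longrightarrow\gamma\frac{|\la g,v_j\ra|}{|\la f,v_j\ra|}=\theta_j.
\]
If $\gamma=0$, then all $\theta_j$ vanish. If $\gamma>0$, then $\la f,g\ra\ne0$ and $\theta_j\to\gamma\|g\|^2/|\la f,g\ra|\in(0,\infty)$. Both cases contradict (S).
\end{proof}

The next lemma takes the place of (C). It identifies $\sigma\tau$, which depends only on $t$, with the squared cosine of an angle in $\Hi(q)$.

\begin{lemma}\label{lem:link}
Let $(z_n)$ be a $\Gamma_k$-sequence at $\xi$, and let $x_n\xto{k}\xi$ with $k_\xi(x_n)\ne0$ for large $n$. Suppose that $q_{x_n}\to f$ and $q_{z_n}\to g$ weakly. Let $\lambda$ and $\mu$ be cluster points of $y_n=\phi(x_n)$ and $w_n=\phi(z_n)$, respectively. Then, after finitely many terms are deleted, $(w_n)$ is a nontangential approach to $\mu$, and it is linked with the approach $(y_n)$ to $\lambda$. If $\sigma=\tau=1$, and in particular if $\lambda=\mu$, then $f=g$.
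\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cluster}, $f$ and $g$ are nonzero and
\begin{equation}\label{eq:two}
f\cdot(t_\lambda\circ\phi)=k_\xi=g\cdot(t_\mu\circ\phi).
\end{equation}
Weak convergence gives $\liminf q(z_n,z_n)\ge\|g\|^2$ and
\[
f(x_n)\to\|f\|^2,\quad g(x_n)\to\la g,f\ra,\quad
f(z_n)\to\la f,g\ra,\quad g(z_n)\to\|g\|^2.
\]
Inequality \eqref{eq:basic} for the pair $g,\mu$ now yields $\liminf N_\mu(w_n)\ge1/M$. So a tail of $(w_n)$ is nontangential. Lemma~\ref{lem:bounded} for the pair $f,\lambda$ yields $\|g\|^2\le C|\la f,g\ra|$, so $\la f,g\ra\ne0$.

For large $n$ no factor in \eqref{eq:two} vanishes at $x_n$ or $z_n$. Hence
\begin{equation}\label{eq:angle}
\sigma=\frac{\la g,f\ra}{\|f\|^2},\qquad
\tau=\frac{\la f,g\ra}{\|g\|^2},\qquad
\sigma\tau=\frac{|\la f,g\ra|^2}{\|f\|^2\|g\|^2}\in(0,1].
\end{equation}
If $\sigma\tau=1$, then $g=\sigma f$, and \eqref{eq:two} shows that $t_\lambda/t_\mu=\sigma$ on the tails of both sequences. So the approaches are linked in either case, and $\sigma=\tau=1$ gives $g=f$.
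\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming (a)]
The uniform boundedness principle shows that (iii) implies (i). Weak compactness, the compactness of $\overline Y$ and Lemma~\ref{lem:cluster} show that (i) implies (ii).

Assume (ii). By Lemma~\ref{lem:bounded}, $\|q_x\|$ is bounded on every $\Gamma_k$-sequence. Fix one such sequence on which $q_x$ converges weakly. Call the limit $q_\xi$, and let $\lambda$ now denote a cluster point of the image of this sequence under $\phi$. By Lemma~\ref{lem:cluster} we have $q_\xi\ne0$, $\lambda\in\partial_tY$ and $k_\xi=q_\xi\cdot(t_\lambda\circ\phi)$.

Let $(x_n)$ be any other $\Gamma_k$-sequence on which $q_x$ converges weakly. Lemma~\ref{lem:link} applies to the two sequences in either order, so it produces linked nontangential approaches. By (L), $\lambda$ is the only cluster point of $(\phi(x_n))$. Hence $\phi(x_n)\xto{t}\lambda$ by compactness, and $q_{x_n}\to q_\xi$ weakly. Every subsequence of a $\Gamma_k$-sequence has a further subsequence of this kind, so both limits hold along all $\Gamma_k$-sequences. This proves (iii), and with it (b).

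We turn to the estimates. If $\kappa_t(\lambda)$ were infinite, we could inductively choose $w_n$, from sequences converging to $\lambda$, so that $N_\lambda(w_n)>n$, $t(w_n,w_n)>1$, and $|t(w_j,w_n)|\ge\frac12|t_\lambda(w_j)|$ for $j<n$. This sequence would be steep. Thus $\kappa_t(\lambda)<\infty$.

For each $M>1/\kappa_k(\xi)$ there is a sequence $z_n\xto{k}\xi$ in $\Gamma_k(M,\xi)$. We know that $q_\xi(z_n)\to\|q_\xi\|^2$ and $\phi(z_n)\xto{t}\lambda$, so \eqref{eq:basic} gives
\[
\limsup_{n\to\infty} q(z_n,z_n)\le M\kappa_t(\lambda)\|q_\xi\|^2.
\]
Also $\|q_\xi\|^2\le c_\Gamma$, by weak lower semicontinuity of the norm. Letting $M$ decrease to $1/\kappa_k(\xi)$, we obtain $\kappa_k(\xi)\le\kappa_t(\lambda)$ and \eqref{eq:sharp}.

Finally assume (L$^+$). Suppose that $x_n\xto{k}\xi$ and that $q_{x_n}\to f$ weakly. Boundary functions have no zeros and $f(x_n)\to\|f\|^2$, so Lemma~\ref{lem:cluster} gives $k_\xi(x_n)\ne0$ for large $n$. Lemma~\ref{lem:link} and (L$^+$) then show that $\phi(x_n)\xto{t}\lambda$ and $f=q_\xi$. By the subsequence argument above, the same limits hold whenever $q(x_n,x_n)$ is bounded. In particular $\|q_\xi\|^2\le c\le c_\Gamma$.
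\end{proof}

\subsection{Necessity}

The implication from (b) to (a) in Theorem~\ref{thm:main} follows from the next three propositions. In each of them we construct a countable set $X$, a map $\phi:X\to Y$ and a reproducing kernel $q$, and we put $k=q\cdot(t\circ\phi)$. Then $\phi\in\Fact(k,t)$ automatically, and Lemma~\ref{lem:growth}(c) ensures that the point $\xi$ we construct lies in $\partial_kX$. The symbols $x_n,z_n$ denote distinct points. Kernels are extended by Hermitian symmetry, and all remaining entries are zero. Recall that (iii) fails if $q(x,x)$ is unbounded on a $\Gamma_k$-sequence.

\begin{proposition}
If some $t_y$ is unbounded, then there is an admissible triple satisfying (i) but not (iii).
\end{proposition}
\begin{proof}
Put $d=t(y,y)$ and choose $y_n$ with $|t(y,y_n)|\ge16^n\sqrt d$. Let $X=\{x_n,z_n:n\in\N\}$, $\phi(x_n)=y_n$ and $\phi(z_n)=y$. Define
\[
q(x_n,x_n)=1,\qquad q(z_j,z_n)=\frac{16^{\min(j,n)}}{d},\qquad
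q(z_j,x_n)=\frac{16^j}{t(y,y_n)}\quad(j\le n).
\]
Then $\hat q(z_j,z_n)=4^{-|n-j|}$, and $\hat q(z_j,x_n)\le4^{-n}$ for $j\le n$. The off-diagonal sum in the row of $z_j$ is at most $\frac23+\frac13$, and in the row of $x_n$ it is at most $n4^{-n}$. So $q\ge0$ by Lemma~\ref{lem:dominance}.

Both $k_{x_n}$ and $k_{z_n}$ converge pointwise to the function given by $k_\xi(x_j)=0$ and $k_\xi(z_j)=16^j$. Since $k(z_n,z_n)=16^n$, the sequence $(z_n)$ is a $\Gamma_k$-sequence. Now $q(x_n,x_n)=1$ gives (i), while $q(z_n,z_n)\to\infty$.
\end{proof}

\begin{proposition}
If there is a steep sequence, then there is an admissible triple satisfying (ii) but not (iii).
\end{proposition}
\begin{proof}
Let $(w_n)$ be steep at $\lambda$. We pass to a subsequence as described below, and then take $X=\N$, $\phi(n)=w_n$ and $N_n=N_\lambda(w_n)$.

Suppose first that all $\theta_j$ vanish. We may arrange inductively that
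\[
N_n\ge4^n,\qquad P_\lambda(w_n)\ge8^n,\qquad
\frac{|t_\lambda(w_j)|}{N_n|t(w_j,w_n)|}\le8^{-n}\quad(j<n).
\]
Put $\rho_n=2^{-n}N_n$ and $f(n)=2^{-n}\rho_n$, and define
\[
q(n,n)=\rho_n^2,\qquad q(j,n)=\frac{f(j)t_\lambda(w_j)}{t(w_j,w_n)}\quad(j<n).
\]
Then $\hat q(j,n)\le4^{-n}$ for $j<n$, so all off-diagonal entries of $\hat q$ together sum to at most $2\sum_n(n-1)4^{-n}=\frac29$. By Lemma~\ref{lem:dominance}, $q$ dominates the kernel $\frac12\rho_n^2\delta_{jn}$. Hence $q\ge0$, and $f\in\Hi(q)$ because $(f(n)/\rho_n)\in\ell^2$. By construction $k_n\to k_\xi=f\cdot(t_\lambda\circ\phi)$ pointwise, and
\[
k(n,n)=4^{-n}P_\lambda(w_n)=|k_\xi(n)|\to\infty.
\]
So $1,2,\dots$ is a $\Gamma_k$-sequence and (ii) holds, while $q(n,n)\to\infty$.

Suppose next that $\theta_j$ has a limit in $(0,\infty)$. By a diagonal argument we may assume that the limits
\[
u_j=\lim_{n\to\infty}\frac{N_nt(w_j,w_n)}{t_\lambda(w_j)}
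\]
exist in $\C\setminus\{0\}$, and then that $\sum_j|u_j-u|^2<\infty$ for some $u\ne0$. Put $q(j,n)=N_jN_n(1+\delta_{jn})$ and $f(n)=N_nu_n$. Then $f\in\Hi(q)$, since $(u_n)\in\C+\ell^2$. Again $k_n\to k_\xi=f\cdot(t_\lambda\circ\phi)$, and
\[
k(n,n)=2P_\lambda(w_n)=\frac{2}{|u_n|}|k_\xi(n)|\to\infty.
\]
As $q(n,n)\to\infty$, we conclude as before.
\end{proof}

\begin{proposition}\label{prop:link}
Suppose that distinct points $\lambda,\mu\in\partial_tY$ have linked nontangential approaches $(y_n)$ and $(w_n)$. Then there is an admissible triple satisfying (i) for which $\phi$ has no $\Gamma_k$-limit. Unless $t_\lambda=t_\mu$ on both sequences, (iii) fails as well.
\end{proposition}
\begin{proof}
Choose $y$ with $t_\lambda(y)\ne t_\mu(y)$. Passing to subsequences, we may assume that $t_{y_n}\to t_\lambda$ and $t_{w_n}\to t_\mu$ at $y$ and at all the points $y_j,w_j$. Let $X=\{x_n,z_n:n\in\N\}$, $\phi(x_n)=y_n$ and $\phi(z_n)=w_n$. We shall find nonzero vectors $f,g\in\C^2$ and a map $v:X\to\C^2$ such that $v(x_n)\to f$, $v(z_n)\to g$ and
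\begin{equation}\label{eq:match}
\la f,v(p)\ra\,t_\lambda(\phi(p))=\la g,v(p)\ra\,t_\mu(\phi(p)),\qquad p\in X.
\end{equation}

Take $f=(1,0)$. If $t_\lambda/t_\mu$ is constant on the union of the sequences, let $g=\sigma f$, $v(x_n)=f$ and $v(z_n)=g$. If $0<\sigma\tau<1$, let
\[
g=\Bigl(\sigma,\ |\sigma|\sqrt{(\sigma\tau)^{-1}-1}\Bigr).
\]
Then $f,g$ is a basis, $\la g,f\ra=\sigma$, and $\la f,g\ra=\tau\|g\|^2$. Define $v$ by the equations
\begin{align*}
\la f,v(x_n)\ra&=1,& \la g,v(x_n)\ra&=t_\lambda(y_n)/t_\mu(y_n),\\
\la g,v(z_n)\ra&=\|g\|^2,& \la f,v(z_n)\ra&=\|g\|^2\,t_\mu(w_n)/t_\lambda(w_n).
\end{align*}
They give \eqref{eq:match}, and their right-hand sides converge to the corresponding inner products with $f$ and $g$. Hence $v(x_n)\to f$ and $v(z_n)\to g$.

Put $q(p,p')=\la v(p'),v(p)\ra$. Then $k_{x_n}$ converges to the left side of \eqref{eq:match} and $k_{z_n}$ to the right side. Call this common function $k_\xi$. The approaches are nontangential, $v$ is bounded, and $\la f,v(x_n)\ra$ and $\la g,v(z_n)\ra$ are nonzero constants. So both $(x_n)$ and $(z_n)$ are $\Gamma_k$-sequences at $\xi$.

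Condition (i) holds because $q$ is bounded. The function $t(y,\phi(\cdot))$ has different limits along the two sequences, so $\phi$ has no $\Gamma_k$-limit. Finally, $\la f-g,v(\cdot)\ra$ belongs to $\Hi(q)$, and its two limits differ by $\|f-g\|^2$. This is nonzero unless $t_\lambda=t_\mu$ on both sequences.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The last assertions of Lemma~\ref{lem:link} and Proposition~\ref{prop:link} also characterize the bare equivalence of (i)--(iii). It holds for all admissible triples if and only if $t$ satisfies (S), and $t_\lambda=t_\mu$ on every pair of linked nontangential approaches to points $\lambda$ and $\mu$.
\end{remark}

\subsection{Horocyclic limits}

\begin{proof}[Proof of Theorem~\ref{thm:horo}]
Assume (a). We first observe:
\begin{equation}\label{eq:unique}
\text{if a nontangential approach to $\mu$ lies in $\Gamma_t(M,\lambda)$, then $\lambda=\mu$.}
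\end{equation}
Indeed, $P_\lambda(w)\ge t(w,w)/M^2\to\infty$ along the approach, so it converges to $\lambda$ by (H). Suppose that a nontangential approach to $\mu$ is linked with an approach to $\lambda$. Then $t_\mu/t_\lambda$ is bounded on it, so \eqref{eq:unique} gives $\lambda=\mu$. By (B$'$), boundary functions have no zeros. Thus (L$^+$) holds, and Theorem~\ref{thm:main} applies in full.

Let $f,\lambda$ be as in (ii), and let $\mu$ be the $\Gamma_k$-limit of $\phi$. The map $\phi$ takes a tail of any $\Gamma_k$-sequence to a nontangential approach to $\mu$. On this tail $(t_\mu/t_\lambda)\circ\phi=f/q_\xi$ is bounded. Hence $\lambda=\mu$ by \eqref{eq:unique}, and (H) is applicable at $\lambda$.

Now let $x_n\xto{k}\xi$ within $E_k(M,\xi)$. Arguing with subsequences, we may assume that $q(x_n,x_n)$ is bounded or tends to infinity. In the first case $\phi(x_n)\xto{t}\lambda$ by Theorem~\ref{thm:main}. In the second case, the inclusion $x_n\in E_k(M,\xi)$ reads
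\[
1\le M\,\frac{|q_\xi(x_n)|^2}{q(x_n,x_n)}\,P_\lambda(\phi(x_n)).
\]
By (B$'$) the functions $q_{x_n}$ are pointwise bounded, so the fraction tends to zero by Lemma~\ref{lem:growth}(b). Thus $P_\lambda(\phi(x_n))\to\infty$, and (H) gives $\phi(x_n)\xto{t}\lambda$. This proves (b).

Conversely, assume (b). Theorem~\ref{thm:main} and Proposition~\ref{prop:compare} give (A$'$). To prove (H), let $(y_n)$ be a nontangential approach to some point $\mu$, contained in $\Gamma_t(M,\lambda)$.

We first show that $\mu=\lambda$. Fix $y\in Y$. By (A$'$) the numbers $f(n)=t_\mu(y_n)/t_\lambda(y_n)$ are bounded. Along a subsequence we may therefore assume that $f\in\C+\ell^2$, and that $t_{y_n}\to t_\mu$ at $y$ and at all $y_j$. Take $X=\N$, $\phi(n)=y_n$ and $q(j,n)=1+\delta_{jn}$. Then $1,2,\dots$ is a $\Gamma_k$-sequence at the point $\xi$ with $k_\xi=t_\mu\circ\phi=f\cdot(t_\lambda\circ\phi)$. So (ii) holds for $\lambda$, and (b) gives $t_\lambda(y)=\lim t(y,y_n)=t_\mu(y)$. As $y$ was arbitrary, $\mu=\lambda$.

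Return to the original sequence $(y_n)$. Suppose that $P_n=P_\lambda(w_n)\to\infty$ but that $(w_n)$ does not converge to $\lambda$. After passing to subsequences, $t(y,w_n)$ stays away from $t_\lambda(y)$ for some $y$, and $t_{y_n}\to t_\lambda$ at all the points $y_j,w_j$. By (B$'$) the quantity
\[
R(w)=1+\frac{|t_\lambda(w)|}{\inf_{w'}|t(w,w')|}
\]
is finite. Thin out $(w_n)$ so that $P_n\ge16^nR(w)^2$ for $w\in\{y_1,\dots,y_n,w_1,\dots,w_{n-1}\}$. Let $X=\{x_n,z_n:n\in\N\}$, $\phi(x_n)=y_n$ and $\phi(z_n)=w_n$. Define
\[
h(x_n,x_n)=1,\qquad h(z_n,z_n)=P_n,\qquad
h(p,z_n)=\frac{t_\lambda(\phi(p))}{t(\phi(p),w_n)}-1,
\]
where $p$ runs over the points $x_j,z_j$ with $j<n$. For these $p$ we have $\hat h(p,z_n)\le4^{-n}$. The off-diagonal entries of $\hat h$ thus sum to at most $\frac49$, and $h\ge0$.

Put $q=1+h$. Both $k_{x_n}$ and $k_{z_n}$ converge to $k_\xi=t_\lambda\circ\phi$. The sequence $(x_n)$ is a $\Gamma_k$-sequence, and (ii) holds with $f=1$. Since
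\[
k(z_n,z_n)=(1+P_n)t(w_n,w_n)\le2|k_\xi(z_n)|^2,
\]
the sequence $(z_n)$ is an $E_k$-sequence. Its image does not converge to $\lambda$, which contradicts (b).
\end{proof}

\section{Applications}

\subsection{Products of complete Pick kernels}

A normalized irreducible complete Pick kernel has the form $(1-\la u(y),u(w)\ra)^{-1}$, where $u$ maps into the open unit ball of a Hilbert space \cite{am}. Given such maps $u_1,\dots,u_m$ on $Y$ and exponents $\beta_j>0$, consider
\begin{equation}\label{eq:polyball}
t(y,w)=\prod_{j=1}^m(1-\la u_j(y),u_j(w)\ra)^{-\beta_j}.
\end{equation}
This class includes the Hardy and standard weighted Bergman kernels of the polydisk, and the Drury--Arveson kernel in any dimension.

\begin{corollary}\label{cor:pick}
The kernel \eqref{eq:polyball} satisfies (A$'$), (B$'$) and (L$^+$), so all conclusions of Theorem~\ref{thm:main} hold for it. If $m=1$, then so do those of Theorem~\ref{thm:horo}.
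\end{corollary}
\begin{proof}
By weak compactness, each $\lambda\in\overline Y$ is given by $t_\lambda=\prod_j(1-\la u_j,\lambda_j\ra)^{-\beta_j}$ for some vectors with $\|\lambda_j\|\le1$. Suppose that $(y_n)$ clusters at $\lambda$. Then the vectors can be chosen so that $u_j(y_n)\to\lambda_j$ weakly along a subsequence, since the weak topology is metrizable on bounded subsets of a separable subspace.

Conditions (A$'$) and (B$'$), and the absence of zeros, follow from
\[
\tfrac12(1-\|a\|^2)\le|1-\la a,b\ra|\le2,\qquad\|a\|,\|b\|\le1.
\]
For distinct $a,b$ in the closed unit ball we also have
\begin{equation}\label{eq:cs}
\begin{split}
|1-\la a,b\ra|&\ge\tfrac12\bigl((1-\|a\|^2)+(1-\|b\|^2)+\|a-b\|^2\bigr)\\
&>\sqrt{(1-\|a\|^2)(1-\|b\|^2)}.
\end{split}
\end{equation}
Let $(y_n)$ and $(w_n)$ be approaches to distinct points $\lambda$ and $\mu$, and pass to subsequences as above. If they were linked, then $|\sigma\tau|\le1$ would be the limit of
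\[
\prod_{j=1}^m\left|\frac{(1-\la u_j(y_n),\mu_j\ra)(1-\la u_j(w_n),\lambda_j\ra)}
{(1-\la u_j(y_n),\lambda_j\ra)(1-\la u_j(w_n),\mu_j\ra)}\right|^{\beta_j}.
\]
The factors with $\lambda_j=\mu_j$ equal $1$. There is at least one other factor, and by \eqref{eq:cs} each such factor has a limit in $(1,\infty]$. This contradiction proves (L$^+$).

If $m=1$ and $P_\lambda(w_n)\to\infty$, then $|t_\lambda(w_n)|\to\infty$. So $\la u_1(w_n),\lambda_1\ra\to1$, and $u_1(w_n)\to\lambda_1$ in norm. This proves (H).
\end{proof}

Suppose that $Y$ is a full product of balls and that the $u_j$ are the coordinate maps. Convergence in $\overline Y$ is then weak convergence of the coordinates. As $y\xto{t}\lambda$, the quotient $(1-\|y_j\|^2)/|1-\la y_j,\lambda_j\ra|$ has upper limit $2$ if $\|\lambda_j\|=1$, and upper limit $1$ otherwise. All these values are attained along $y=r\lambda$, so
\begin{equation}\label{eq:kappa}
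\kappa_t(\lambda)=\prod_{j:\,\|\lambda_j\|=1}2^{\beta_j}.
\end{equation}

\begin{example}[The polydisk]
Let $k=t$ be the Szeg\H{o} kernel of $\D^d$; see \cite{dn} for recent work on composition factors in this domain. Suppose that $\phi\in\Fact(k,k)$ satisfies (i) at a point $\xi\in\partial\D^d$ with $m$ unimodular coordinates. Then every coordinate of $\phi$ has a $\Gamma_k$-limit, the limit point has $l\ge m$ unimodular coordinates, and
\[
\|q_\xi\|^2\le c\le2^{l-m}\|q_\xi\|^2.
\]
In particular $c=\|q_\xi\|^2$ for $\xi\in\T^d$.

An $E_k$-limit need not exist. Let $b$ be a Blaschke product with zeros $a_n\to1$ and a finite angular derivative at $1$. The map $\phi(z)=(z_1,b(z_2))$ is a composition factor satisfying (i) at $\xi=(1,1)$, with $\Gamma_k$-limit $(1,b(1))$. If $r_n\to1$ fast enough, then $(r_n,a_n)\in E_k(1,\xi)$, but $\phi(r_n,a_n)\to(1,0)$.
\end{example}

\subsection{Bounded symmetric domains}

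\begin{corollary}\label{cor:bsd}
Let $t$ be the Bergman kernel of a bounded symmetric domain $\Omega$ in its Harish-Chandra realization. Then (i)--(iii) are equivalent for all admissible triples if and only if $\Omega$ is a product of Euclidean balls.
\end{corollary}
\begin{proof}
For a product of balls, $t$ is a constant multiple of a kernel \eqref{eq:polyball}. Otherwise $\Omega$ has an irreducible factor of rank at least two.

We recall some standard facts about such a factor \cite{fk,loos}. Its Bergman kernel is a constant multiple of $\Delta(z,w)^{-\nu}$. Here $\nu$ is a positive integer, and $\Delta$ is a polynomial in $z,\overline w$ with $\Delta(z,z)=\prod(1-s_j^2)$ whenever $z=\sum s_je_j$ for orthogonal minimal tripotents $e_j$ and $s_j\geq0$. The Peirce $2$-space of $e_1+e_2$ is a spin factor of dimension at least three. It therefore contains a copy of the complex symmetric $2\times2$ matrices whose minimal tripotents remain minimal. It follows by polarization that $\Omega$ contains a copy of the set $Y$ of symmetric $2\times2$ matrices of norm less than $1$, on which $t$ is a constant multiple of $\det(I-z\overline w)^{-\nu}$.

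An admissible triple for the restriction of $t$ to $Y$ is admissible for $t$, with the same kernel $q$. By Proposition~\ref{prop:link}, it is thus enough to find nontangential approaches in $Y$ with $0<\sigma\tau<1$. Let $\lambda=\operatorname{diag}(1,0)$ and $\mu=\operatorname{diag}(1,\frac12)$. For small $\varepsilon>0$ put
\[
y=\begin{pmatrix}1-\varepsilon&\frac12\sqrt{3\varepsilon}\\[2pt] \frac12\sqrt{3\varepsilon}&0\end{pmatrix},\qquad
w=\begin{pmatrix}1-\varepsilon&0\\0&\frac12\end{pmatrix}.
\]
The matrices $I\pm y$ and $I\pm w$ are positive definite, so $y,w\in Y$. As $\varepsilon\to0$ we have $y\to\lambda$, $w\to\mu$, and
\begin{align*}
\det(I-y\lambda)&=\varepsilon,&\det(I-y\mu)&=\tfrac58\varepsilon,&\det(I-y^2)&\sim\tfrac12\varepsilon,\\
\det(I-w\lambda)&=\varepsilon,&\det(I-w\mu)&=\tfrac34\varepsilon,&\det(I-w^2)&\sim\tfrac32\varepsilon.
\end{align*}
So $\lambda$ and $\mu$ are boundary points by Lemma~\ref{lem:growth}(c), both approaches are nontangential, and $\sigma\tau=(\frac58\cdot\frac43)^\nu=(\frac56)^\nu$.
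\end{proof}

\subsection{Weighted Dirichlet and Besov spaces}

Let $0<\alpha<1$, and let $k(z,w)=(1-\la z,w\ra)^{-\alpha}$ on the unit ball $\B_d$ of $\C^d$. The sets $\Gamma_k(M,\zeta)$ are the Kor\'anyi regions. For scalar multipliers of $\Hi(k)$, the upper bound in \eqref{eq:sharp} is always attained.

\begin{corollary}\label{cor:dirichlet}
Let $\phi:\B_d\to\D$ be a contractive multiplier of $\Hi(k)$, let $\zeta\in\partial\B_d$, and suppose that
\[
c=\liminf_{z\to\zeta}\frac{1-|\phi(z)|^2}{(1-|z|^2)^\alpha}<\infty.
\]
Then for some $\lambda\in\T$ the function $(1-\phi(z)\overline\lambda)/(1-\la z,\zeta\ra)^\alpha$ has Kor\'anyi limit $2^{\alpha-1}c>0$ at $\zeta$. Moreover, the quotient defining $c$ is bounded on a sequence $z_n\to\zeta$ if and only if the sequence lies in a Kor\'anyi region.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:pick} with $t$ the Szeg\H{o} kernel of $\D$. The function in the statement is $q_\zeta$, and its Kor\'anyi limit is $s=\|q_\zeta\|^2>0$. By \eqref{eq:sharp} and \eqref{eq:kappa} we have $c\le2^{1-\alpha}s$. Lemma~\ref{lem:bounded} gives boundedness on sequences in a Kor\'anyi region.

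Now let $z_n\to\zeta$ be any sequence with $q(z_n,z_n)$ bounded. By the last part of Theorem~\ref{thm:main}, $q_\zeta(z_n)\to s$. Write $1-\la z_n,\zeta\ra=r_ne^{i\vartheta_n}$ with $|\vartheta_n|<\pi/2$. Since $\cos\alpha\vartheta_n\ge\cos(\alpha\pi/2)>0$,
\begin{align*}
1-|\phi(z_n)|^2&=2\operatorname{Re}(1-\phi(z_n)\overline\lambda)-|1-\phi(z_n)\overline\lambda|^2\\
&=(2s+o(1))\,r_n^\alpha\cos\alpha\vartheta_n.
\end{align*}
Hence $r_n=O(1-|z_n|^2)$, that is, $(z_n)$ lies in a Kor\'anyi region. Furthermore $1-|z_n|^2\le2r_n\cos\vartheta_n$, and $\cos\alpha\vartheta\ge(\cos\vartheta)^\alpha$ by the concavity of $\log\cos$. Therefore $\liminf q(z_n,z_n)\ge2^{1-\alpha}s$, and so $c=2^{1-\alpha}s$.
\end{proof}

\begin{remark}
The existence of this Kor\'anyi limit is due to Dahlin \cite[Corollaries 2 and 3]{dahlin}, where its value is stated to be $c$. The factor $2^{\alpha-1}$ is needed. For the multiplier $\phi(z)=1-(1-z)^\alpha$ considered there, $q_1\equiv1$, whereas $c=2^{1-\alpha}$.
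\end{remark}

\begin{remark}
Corollary~\ref{cor:dirichlet} does not extend to all analytic selfmaps of $\D$, which answers Question 5 of \cite{dahlin}. Put $\omega=(1-z)/(1+z)$ and $F=\omega^\alpha\exp(\varepsilon\sin\log\omega)$. For small $\varepsilon>0$ we have $|\arg F|\le\alpha\pi/2+\varepsilon\sinh(\pi/2)<\pi/2$, so $\phi=(1-F)/(1+F)$ maps $\D$ into $\D$. As $r\to1$, the quotient $(1-\phi(r))/(1-r)^\alpha$ is bounded but has no limit.
\end{remark}

\section{Questions}

\begin{question}
Theorem~\ref{thm:main} applies to every kernel without zeros, but Theorem~\ref{thm:horo} assumes (B$'$). What is the exact condition for horocyclic limits without this assumption?
\end{question}

\begin{question}
Our necessity proofs choose $k$ freely, so (S) and (L) may be more than is needed for a fixed $k$. Are (i)--(iii) equivalent when $k=t$ is the Bergman kernel of an irreducible bounded symmetric domain of rank at least two?
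\end{question}

\end{document}
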